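\documentclass{amsart}
\usepackage{amssymb,dsfont}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\1{\mathds 1}
\newcommand\cL{\mathcal L}
\newcommand\cE{\mathcal E}
\newcommand\gS{\mathfrak S}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Lieb-Thirring inequality in a metal]{The Lieb-Thirring inequality in a metal and the absence of perfect nesting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank, Lewin, Lieb and Seiringer showed that a local change in the density of the free Fermi gas costs at least a constant times the semi-classical energy. They left open whether this is true in a metallic crystal. We prove that it is, in dimensions two and three, for every locally square integrable periodic potential and every Fermi energy outside a discrete set. Coulomb singularities and band crossings are allowed. The main obstruction is perfect nesting of the Fermi surface, the cause of the Peierls instability, and we show that it never occurs for these operators. For bounded potentials in higher dimensions, both results hold outside a countable set of energies.
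\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The exclusion principle makes an electron gas resist compression, even when the particles do not interact. For finite systems this stiffness is expressed by the inequality of Lieb and Thirring \cite{LT}: a one-body density matrix $0\leq\gamma\leq1$ on $L^2(\R^d)$, with density $\rho_\gamma(x)=\gamma(x,x)$, satisfies
$$\tr(-\Delta)\gamma\geq K\int_{\R^d}\rho_\gamma^{1+2/d}.$$

In a solid the reference state is not the vacuum. It is the Fermi sea $\Pi^-=\1(H\leq\mu)$ of a Schr\"odinger operator $H=-\Delta+W$ with a periodic potential, and it has a periodic density $\rho_0$. The corresponding statement about stiffness is
\begin{equation}\label{eq:intro}
\tr(H-\mu)(\gamma-\Pi^-)\geq K\int_{\R^d}\Big(\rho_\gamma^{1+\frac2d}-\rho_0^{1+\frac2d}-\frac{d+2}{d}\rho_0^{\frac2d}(\rho_\gamma-\rho_0)\Big)dx .
\end{equation}
Frank, Lewin, Lieb and Seiringer \cite{FLLS} proved \eqref{eq:intro} for $W=0$ and $d\geq2$, and showed that it is false for $d=1$. For periodic $W$ they reduced it to three hypotheses. The main one, their (A2), controls particle-hole pairs near the Fermi surface. It is immediate for insulators, where the required estimate goes back to \cite{CDL}. For metals, that is, when $\mu$ lies inside a band, they expected it to hold for sufficiently regular Fermi surfaces and left the problem open \cite[Sec.~6.2]{FLLS}.

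Our \emph{main result} is that \eqref{eq:intro} holds for \emph{every} crystal in dimensions two and three, at every Fermi energy outside a discrete set. The potential need not be small, smooth or generic. The exceptional energies are among the critical values of the band structure, and they cannot all be removed.

Regularity of the Fermi surface is not enough to prove this. Let $\eps_n(k)$ be the band functions, measured from $\mu$. The response of the metal to a static perturbation with wave vector $q$ is governed by the Lindhard integrals
\begin{equation}\label{eq:lindhard-intro}
\int\frac{\1\big(\eps_i(k)<0<\eps_j(k+q)\big)}{\eps_j(k+q)-\eps_i(k)}\,dk .
\end{equation}
Suppose that the translation by $q$ maps a piece of the Fermi surface onto another piece, exchanging the occupied and the empty side. Then \eqref{eq:lindhard-intro} diverges logarithmically, however smooth and curved the pieces are. This is called \emph{perfect nesting}. It is automatic in one dimension, where it leads to the Peierls instability \cite{Peierls}. It also happens in every dimension for the nearest-neighbor Laplacian on $\Z^d$ at half filling. The central point of this paper is that \emph{a periodic Schr\"odinger operator on $\R^2$ or $\R^3$ is never perfectly nested}, at any energy.

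The proof takes place at complex quasi-momenta. A nested piece continues analytically to a hypersurface $Z$ that lies in the complex Fermi variety and in a translate of it. An estimate of the type introduced by Thomas \cite{Thomas} shows that $Z$ avoids certain whole tori, along rays in $2d$ imaginary directions. A convexity argument then forces $Z$ to be \emph{algebraic} in the Floquet multipliers. This is no contradiction for a lattice model. In the continuum it is one, because an algebraic hypersurface approaches certain complex lines exponentially fast, and the Fermi variety cannot do so.

To pass from this geometric fact to \eqref{eq:intro} we follow the scheme of \cite{FLLS}. We take from there the definition of the relative energy, the splitting into diagonal and off-diagonal blocks, and the use of Rumin's method \cite{Rumin} for the former. For the latter we use a bound on \eqref{eq:lindhard-intro} in place of (A2). Our treatment of band crossings rests on the notion of threshold of G\'erard and Nier \cite{GN}. The convex function mentioned above is the Ronkin function, a standard tool in the theory of amoebas \cite{PR}.

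Complex Fermi varieties are surveyed in \cite{Kuchment}. For sufficiently regular potentials their structure at infinity was studied in \cite{FKT} for $d=2$ and in \cite{BKT} for $d=3$. In the regular two-dimensional case, the absence of nesting should also be deducible from \cite{FKT}. Liu proved irreducibility theorems for discrete Fermi varieties \cite{Liu22} and, recently, for the Bloch variety in any dimension \cite{Liu26}. We do not use irreducibility. Conditions that exclude various forms of nesting are imposed as hypotheses in the perturbation theory of interacting fermions; see, e.g., \cite{FS}. The response of a crystal to defects at positive temperature, where the singularity in \eqref{eq:lindhard-intro} is absent, is treated in \cite{Levitt}. The periodic Lieb-Thirring inequality of \cite{FGL} is a different statement, about the total energy per unit volume.

There has been much recent progress on sharp Lieb-Thirring constants \cite{RS,FI,Lifting}. We do not contribute to that question. Our constant $K$ depends on $W$ and $\mu$, and is not explicit.

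Section~\ref{sec:results} contains the precise statements and an example in which \eqref{eq:intro} fails. In Section~\ref{sec:LT} we prove the inequality at energies that are not nested. Nesting is excluded for $d=2,3$ in Section~\ref{sec:nesting}, and higher dimensions are treated in Section~\ref{sec:high}.

\section{Statement of the main results}\label{sec:results}

Let $d\geq2$, and let $\cL\subset\R^d$ be a lattice with unit cell $Y$. Its dual is $\cL^*=\{b:\ b\cdot a\in2\pi\Z\text{ for all }a\in\cL\}$. The Brillouin zone $B=\R^d/\cL^*$ carries the normalized Lebesgue measure. Throughout, $W$ is a real $\cL$-periodic function with
\begin{equation}\label{eq:W}
W\in L^2(Y)\quad\text{if }d=2,3,\qquad\qquad W\in L^\infty(Y)\quad\text{if }d\geq4 .
\end{equation}
For $d=3$ this allows point nuclei. We omit spin, which only changes constants.

The operator $H=-\Delta+W$ is the direct integral over $B$ of the operators
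$$H(k)=(-i\nabla+k)^2+W\qquad\text{on }L^2(\R^d/\cL),$$
with eigenvalues $\lambda_1(k)\leq\lambda_2(k)\leq\cdots$. For a Fermi energy $\mu>\inf\sigma(H)$ we put
$$\eps_n=\lambda_n-\mu,\qquad A=|H-\mu|,\qquad \Pi^-=\1(H\leq\mu),\qquad\Pi^+=1-\Pi^- .$$
The density $\rho_0$ of $\Pi^-$ lies between two positive constants; see Section~\ref{sec:prelim}.

\subsection{The energy cost of a change in density}

We write $\gamma=\Pi^-+Q$ and $Q^{\tau\tau'}=\Pi^\tau Q\Pi^{\tau'}$ for $\tau,\tau'\in\{\pm\}$. The Pauli constraint is $-\Pi^-\leq Q\leq\Pi^+$. Written as $\gamma^2\leq\gamma$, it reads
\begin{equation}\label{eq:Q2}
Q^2\leq Q^{++}-Q^{--}.
\end{equation}
As in \cite{FLLS}, the left side of \eqref{eq:intro} is understood as
$$\cE(Q):=\tr A^{1/2}\big(Q^{++}-Q^{--}\big)A^{1/2}\in[0,\infty],$$
in the sense of quadratic forms.

The Fermi surface is the set of $k_0\in B$ for which $I(k_0):=\{n:\eps_n(k_0)=0\}$ is not empty. At such a point, let $P_0$ be the orthogonal projection onto $\ker(H(k_0)-\mu)$.

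\begin{definition}[Thresholds and admissible energies]
We distinguish three types of points $k_0$ of the Fermi surface.
\begin{enumerate}
\item[(F1)] For some $v\in\R^d$, the velocity $P_0\,v\cdot(-i\nabla+k_0)P_0$ is positive definite on $\ran P_0$.
\item[(F2)] $d\geq3$, $I(k_0)=\{n\}$, and $k_0$ is a non-degenerate critical point of $\eps_n$.
\item[(F3)] For all $n\in I(k_0)$, the function $1/|\eps_n|$ is integrable near $k_0$.
\end{enumerate}
The energy $\mu$ is a \emph{threshold} if some point of the Fermi surface is not of type \emph{(F1)}. It is \emph{admissible} if every point is of one of the three types.
\end{definition}

For a simple eigenvalue, (F1) says that $\nabla\eps_n(k_0)\neq0$, but (F1) also allows crossings. \emph{Every bounded interval contains only finitely many thresholds} (Lemma~\ref{lem:thresholds}), and all other energies are admissible. The other two types cover the most common thresholds. Type (F2) consists of the ordinary van Hove singularities. Type (F3) includes the conical points with $|\eps_n(k)|\geq c|k-k_0|$, such as the Dirac points of honeycomb potentials \cite{FW}.

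\begin{theorem}[Lieb-Thirring inequality in a crystal, density version]\label{thm:rho}
Let $d\in\{2,3\}$, let $W\in L^2_{\rm loc}(\R^d)$ be real and periodic, and let $\mu>\inf\sigma(H)$ be admissible. There is a constant $K>0$ with the following property. If $-\Pi^-\leq Q\leq\Pi^+$ and $\cE(Q)<\infty$, then $Q$ is locally trace-class, $\rho_Q\in L^2(\R^d)+L^{1+2/d}(\R^d)$, and
\begin{equation}\label{eq:main}
\cE(Q)\geq K\int_{\R^d}\Big((\rho_0+\rho_Q)^{1+\frac2d}-\rho_0^{1+\frac2d}-\frac{d+2}{d}\rho_0^{\frac2d}\rho_Q\Big)dx .
\end{equation}
If $d\geq4$ and $W$ is bounded, the same holds for all admissible $\mu>\inf\sigma(H)$ outside a countable set.
\end{theorem}

Since $\rho_Q\geq-\rho_0$, the integrand is bounded above and below by positive multiples of $\Phi(\rho_Q)$, where
$$\Phi(t):=\min\big(t^2,|t|^{1+2/d}\big).$$
Thus \eqref{eq:main} is equivalent to the bound $\cE(Q)\geq c\int\Phi(\rho_Q)$ with some $c>0$. We shall work with this form.

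\subsection{The energy of a defect}

For a real $V\in L^2(\R^d)\cap L^{1+d/2}(\R^d)$ we define
$$E_\mu(V):=\inf\Big\{\cE(Q)+\int_{\R^d}V\rho_Q\ :\ -\Pi^-\leq Q\leq\Pi^+,\ \cE(Q)<\infty\Big\}.$$
This is the change in the ground state energy caused by $V$, with the first order term $\int V\rho_0$ removed; compare \cite[Sec.~2.2]{FLLS}.

\begin{theorem}[Lieb-Thirring inequality in a crystal, potential version]\label{thm:V}
For $W$ and $\mu$ as in Theorem~\ref{thm:rho} there is a constant $L$ such that
\begin{equation}\label{eq:V}
0\geq E_\mu(V)\geq-L\int_{\R^d}\Big(V^2+V_-^{1+\frac d2}\Big)dx ,
\end{equation}
where $V_-=\max(-V,0)$.
\end{theorem}

Suppose, for instance, that a local distortion of the crystal produces a potential $V$ with $|V|\leq1$, at the elastic cost $g^{-1}\int V^2$. If $g<1/(2L)$, then $V=0$ is the unique minimizer of $E_\mu(V)+g^{-1}\int V^2$. In this sense there is no Peierls instability at weak coupling.

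\subsection{Absence of perfect nesting}

The operator $H(k)$ makes sense for $k\in\C^d$, and $H(k+b)$ is unitarily equivalent to it for $b\in\cL^*$. Let $\T=\C^d/\cL^*$. A basis $e_1,\dots,e_d$ of $\cL$ identifies $\T$ with $(\C\setminus\{0\})^d$, through the multipliers $z_j=e^{ik\cdot e_j}$. The \emph{Fermi variety}
$$F_\mu:=\{k\in\T:\ \mu\text{ is an eigenvalue of }H(k)\}$$
is a proper analytic subset of $\T$. Its real points form the Fermi surface.

\begin{definition}[Nesting]
An energy $\mu\in\R$ is \emph{nested} if, for some $q\in\R^d\setminus\cL^*$, the set $F_\mu\cap(F_\mu-q)$ has complex dimension $d-1$.
\end{definition}

\begin{theorem}[No perfect nesting]\label{thm:nesting}
Assume \eqref{eq:W}. If $d\in\{2,3\}$, no energy is nested. If $d\geq4$, at most countably many energies are nested.
\end{theorem}

Thresholds are not excluded here. For $d=2,3$ it follows that the real Fermi surface meets each of its non-trivial translates in a set of dimension at most $d-2$. In particular, it never contains a flat or cylindrical piece.

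\subsection{A necessary condition}

Some energies have to be excluded in Theorem~\ref{thm:rho}.

\begin{theorem}[Failure at two-dimensional saddle points]\label{thm:saddle}
If \eqref{eq:main} holds at the energy $\mu$ with some $K>0$, then
\begin{equation}\label{eq:necessary}
\sum_n\big|\{k\in B:\ |\eps_n(k)|\leq E\}\big|\leq CE\qquad\text{for }0<E\leq1 .
\end{equation}
In particular, \eqref{eq:main} fails if $d=2$ and a band has a non-degenerate saddle point at the energy $\mu$.
\end{theorem}

The first band of $W(x)=\cos x_1+\cos x_2$ has such a point at $k=(0,1/2)$.

\begin{proof}
Let $P=\1(\mu<H\leq\mu+E)$ and $\nu=\int_Y\rho_P$. Let $\Omega$ be a block of $N\times\dots\times N$ cells, and put $Q=P\1_\Omega P$. Then $0\leq Q\leq P\leq\Pi^+$ and $\cE(Q)\leq E\tr Q=EN^d\nu$. By periodicity and $P^2=P$,
$$\int_\Omega\rho_Q=\iint_{\Omega\times\Omega}|P(x,y)|^2\,dx\,dy=N^d\big(\nu+o(1)\big)\qquad\text{as }N\to\infty .$$
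By \eqref{eq:high} below we have $\rho_Q\leq\rho_P\leq C$, so that $\Phi(\rho_Q)\geq c\rho_Q^2$. Schwarz's inequality and \eqref{eq:main} now give $c\nu^2\leq E\nu$. The same argument with $P=\1(\mu-E\leq H\leq\mu)$ and $Q=-P\1_\Omega P$ completes the proof of \eqref{eq:necessary}. At a saddle point in two dimensions, the left side of \eqref{eq:necessary} is at least $cE\log(1/E)$ for small $E$.
\end{proof}

\section{Energy inequalities: Proof of Theorems~\ref{thm:rho} and~\ref{thm:V}}\label{sec:LT}

In this section we prove \eqref{eq:main} and \eqref{eq:V}, in any dimension $d\geq2$, when $\mu$ is \emph{admissible and not nested}. Together with Theorem~\ref{thm:nesting}, this gives the two theorems. The constants $c,C>0$ may depend on $W$ and $\mu$.

\subsection{Preliminaries}\label{sec:prelim}

The operators $H(k)$ form a holomorphic family of type (A) with compact resolvent, and we use the perturbation theory of such families \cite[Ch.~VII]{Kato}. Let $\mu$ be an eigenvalue of $H(k_0)$, where $k_0$ and $\mu$ may be complex. For $k$ near $k_0$, let $P(k)$ be the Riesz projection of $H(k)$ for a small circle around $\mu$. The function
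\begin{equation}\label{eq:D}
D(k,\lambda)=\det\big((H(k)-\lambda)|_{\ran P(k)}\big)
\end{equation}
is holomorphic near $(k_0,\mu)$, and vanishes there exactly when $k\in F_\lambda$.

If $k_0$ and $k$ are real, the restriction of $H(k)-\mu$ to $\ran P(k)$ is unitarily equivalent to a Hermitian matrix $h(k)$ on $\ran P_0$ that is analytic in $k$. Its eigenvalues are the $\eps_n(k)$ with $n\in I(k_0)$, and
\begin{equation}\label{eq:h}
h(k_0)=0,\qquad\partial_vh(k_0)=2P_0\,v\cdot(-i\nabla+k_0)P_0,\qquad D(k,\mu)=\prod_{n\in I(k_0)}\eps_n(k).
\end{equation}

Under \eqref{eq:W} the potential is in the Kato class. Hence \cite[Sec.~B.6--B.7]{Simon}
$$0\leq e^{-tH}(x,y)\leq Ct^{-d/2}e^{-c|x-y|^2/t}\qquad\text{for }0<t\leq1.$$
Since $\1(H\leq E)\leq e^{1-H/E}$, it follows that
\begin{equation}\label{eq:high}
\rho_{\1(H\leq E)}\leq CE^{d/2}\qquad\text{for }E\geq1 .
\end{equation}
Periodizing the heat kernel shows that $e^{-H(k)}$ is bounded from $L^2(Y)$ to $L^\infty(Y)$, and is norm continuous in $k\in\R^d$ as such an operator. Fix $n_0$ such that $\eps_n>1$ on $B$ for all $n>n_0$. The Bloch waves $\psi_{n,k}$, normalized in $L^2(Y)$, then satisfy
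\begin{equation}\label{eq:sup}
\|\psi_{n,k}\|_{L^\infty}\leq C\qquad\text{for }n\leq n_0,\ k\in B .
\end{equation}
The eigenvalue $\lambda_1(0)=\inf\sigma(H)$ is simple, and $\psi_{1,0}$ can be chosen continuous and strictly positive \cite[Sec.~C.1]{Simon}. By the continuity just noted, $|\psi_{1,k}|\geq c$ and $\eps_1(k)<0$ for small $k$. Therefore
$$c\leq\rho_0(x)=\sum_n\int_B\1(\eps_n(k)\leq0)\,|\psi_{n,k}(x)|^2\,dk\leq C .$$

The next lemma is essentially due to G\'erard and Nier \cite{GN}. We include the short proof.

\begin{lemma}[Thresholds are discrete]\label{lem:thresholds}
A compact interval $J$ contains only finitely many thresholds.
\end{lemma}

\begin{proof}
For $m\geq1$, let $X_m$ be the set of $(k,\lambda)\in B\times J$ such that $\lambda$ is an eigenvalue of $H(k)$ of multiplicity $m$. Locally this means that $D(k,\cdot)$ vanishes at $\lambda$ to order exactly $m$, so $X_m$ is semianalytic. Only finitely many $X_m$ are non-empty, and their union is compact. By the stratification theorem for analytic maps \cite{Hardt}, each $X_m$ is a finite union of connected analytic submanifolds on which the function $\lambda$ has constant rank.

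The pieces of rank zero give finitely many values of $\lambda$. If $(k_0,\mu)$ lies on a piece of rank one, that piece contains a smooth curve $(k(t),\mu+t)$ with $k(0)=k_0$. The multiplicity is constant along it, so $h(k(t))$ is $t$ times the identity. Hence $\partial_vh(k_0)=1$ for $v=k'(0)$, which is (F1).
\end{proof}

\begin{lemma}[Slices of the Fermi surface]\label{lem:slices}
Let $k_0$ be of type \emph{(F1)} or \emph{(F2)}. There is a unit vector $v\in\R^d$ such that $s\mapsto D(k_0+sv,\mu)$ does not vanish identically, and such that the following holds in the coordinates $k=k_0+k'+sv$, $k'\perp v$. For some $r,r'>0$ and some $w\in L^{3/2}(\{|k'|<r'\})$,
\begin{equation}\label{eq:slice}
\big|\{s\in(-r,r):\ |\eps_n(k_0+k'+sv)|\leq E\}\big|\leq E\,w(k')
\end{equation}
for all $n\in I(k_0)$, $|k'|<r'$ and $E>0$.
\end{lemma}

\begin{proof}
In case (F1) we take the vector $v$ of the definition. By \eqref{eq:h} we have $\partial_vh\geq c$ near $k_0$. The min-max principle gives
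\begin{equation}\label{eq:monotone}
\eps_n(k+sv)-\eps_n(k)\geq cs
\end{equation}
for $n\in I(k_0)$, $k$ near $k_0$ and small $s\geq0$. Both claims follow, with a constant $w$.

In case (F2) we choose $v$ with $\partial_v^2\eps_n(k_0)\neq0$, which gives the first claim. For small $k'$ the function $s\mapsto\eps_n(k_0+k'+sv)$ has exactly one critical point in $(-r,r)$. Call the critical value $g(k')$. Then $\eps_n=g(k')\pm\sigma^2$, where $\sigma$ is a function of $s$ that is bi-Lipschitz uniformly in $k'$. This gives \eqref{eq:slice} with $w=C|g|^{-1/2}$.

The function $g$ and its gradient vanish at $0$. Its Hessian there is a Schur complement of the Hessian of $\eps_n$, and so is invertible. Since $g$ depends on $d-1\geq2$ variables, the Morse lemma gives $|\{|g|\leq\kappa\}|\leq C\kappa\log(2/\kappa)$ for $\kappa\leq1$. Hence $|g|^{-3/4}$ is integrable.
\end{proof}

Let $\mu$ be admissible. We integrate \eqref{eq:slice} in $k'$, use Chebyshev's inequality at points of type (F3), and cover $B$ by finitely many neighborhoods. This shows that \eqref{eq:necessary} holds. With \eqref{eq:sup} and \eqref{eq:high} we obtain
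\begin{equation}\label{eq:dos}
\rho_{\1(A\leq E)}(x)\leq C\big(E+E^{d/2}\big)\qquad\text{for all }E>0 .
\end{equation}
In particular, $\mu$ is not an eigenvalue of $H$.

\subsection{Proof of Theorem~\ref{thm:rho}}

We first reduce to operators with better trace properties. Let $M=\1(H>\mu+1)$. By \eqref{eq:Q2},
$$\|QM\|_{\gS_2}^2\leq\tr MQM\leq\cE(Q),$$
where $\gS_2$ is the Hilbert-Schmidt class. If $\chi$ is bounded with compact support, then $\chi(1-M)\in\gS_2$ by \eqref{eq:high}. Inserting $1=M+(1-M)$ on both sides of $Q$, we write $\chi Q\chi$ as a sum of four trace-class operators.

The projections $P_n=\1(1/n\leq A\leq n)$ commute with $M$ and tend strongly to $1$. The same decomposition shows that $Q_n=P_nQP_n$ satisfies $\chi Q_n\chi\to\chi Q\chi$ in trace norm. Thus $\rho_{Q_n}\to\rho_Q$ in $L^1_{\rm loc}$. Moreover, $-\Pi^-\leq Q_n\leq\Pi^+$ and $\cE(Q_n)\leq\cE(Q)$. By Fatou's lemma it suffices to prove the inequality for $Q_n$. We may therefore assume that $Q^{\pm\pm}$ are trace-class and hence, by \eqref{eq:Q2}, that $Q\in\gS_2$.

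\subsubsection*{Step 1. The diagonal blocks}
This step is Rumin's argument \cite{Rumin}, in the form used in \cite{FLLS}. Let $G$ be $Q^{++}$ or $-Q^{--}$, so that $0\leq G\leq1$. Let $\rho_E$ be the density of $\1(A>E)\,G\,\1(A>E)$. We expand $G$ in eigenfunctions, split each of them with $\1(A>E)$ and $\1(A\leq E)$, and use the triangle inequality in $\ell^2$. Since $G\leq1$, this gives
$$\sqrt{\rho_G}\leq\sqrt{\rho_E}+\sqrt{\rho_{\1(A\leq E)}}.$$
By \eqref{eq:dos}, it follows that $\rho_E(x)\geq\rho_G(x)/4$ whenever $E\leq c\min\big(\rho_G(x),\rho_G(x)^{2/d}\big)$. Therefore
\begin{equation}\label{eq:diag}
\cE(Q)\geq\tr A^{1/2}GA^{1/2}=\int_{\R^d}\int_0^\infty\rho_E(x)\,dE\,dx\geq c\int_{\R^d}\Phi(\rho_G).
\end{equation}

\subsubsection*{Step 2. The off-diagonal blocks}
Here we need the following lemma, which is proved in Section~\ref{sec:lindhard}.

\begin{lemma}[The Lindhard function is bounded]\label{lem:lindhard}
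If $\mu$ is admissible and not nested, then
$$\Lambda(q):=\sum_{i,j\leq n_0}\int_B\frac{\1\big(\eps_i(k)<0<\eps_j(k+q)\big)}{\eps_j(k+q)-\eps_i(k)}\,dk$$
is a bounded function of $q\in B$.
\end{lemma}

Let $Q_{ji}(k+q,k)$ be the kernel of $Q^{+-}$ in the basis of Bloch waves. It vanishes almost everywhere outside the set where $\eps_i(k)<0<\eps_j(k+q)$. By \eqref{eq:Q2},
\begin{align}
\cE(Q)&\geq\|QA^{1/2}\|_{\gS_2}^2\geq\|Q^{+-}A^{1/2}\|_{\gS_2}^2+\|A^{1/2}Q^{+-}\|_{\gS_2}^2\notag\\
&=\sum_{i,j}\iint_{B\times B}\big(\eps_j(k+q)-\eps_i(k)\big)\,|Q_{ji}(k+q,k)|^2\,dk\,dq .\label{eq:energy-off}
\end{align}

Let $V$ be real and bounded, with compact support. Then $\|V\Pi^-\|_{\gS_2}^2=\int V^2\rho_0$, and $\int V\rho_{Q^{+-}}$ is the Hilbert-Schmidt scalar product of $\Pi^+V\Pi^-$ and $Q^{+-}$. The kernel of $V$ is
$$V_{ji}(k+q,k)=\int_Y\overline{\psi_{j,k+q}}\,\psi_{i,k}\,V_q\,dx,\qquad V_q(x):=\sum_{a\in\cL}V(x+a)e^{-iq\cdot a},$$
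and $\int_B\|V_q\|^2_{L^2(Y)}dq=\|V\|_{L^2}^2$. For $i,j\leq n_0$, the bound \eqref{eq:sup} gives $|V_{ji}(k+q,k)|\leq C\|V_q\|_{L^2(Y)}$. For $j>n_0$ the energy difference in \eqref{eq:energy-off} is at least $1$. Schwarz's inequality thus yields
$$\Big|\int V\rho_{Q^{+-}}\Big|^2\leq\cE(Q)\Big(C\int_B\Lambda(q)\,\|V_q\|^2_{L^2(Y)}\,dq+\|V\Pi^-\|^2_{\gS_2}\Big)\leq C\,\cE(Q)\,\|V\|^2_{L^2}.$$
By duality,
\begin{equation}\label{eq:off}
\int_{\R^d}\Phi\big(2\re\rho_{Q^{+-}}\big)\leq4\int_{\R^d}\big(\re\rho_{Q^{+-}}\big)^2\leq C\,\cE(Q).
\end{equation}

\subsubsection*{Conclusion}
We have $\rho_Q=\rho_{Q^{++}}+\rho_{Q^{--}}+2\re\rho_{Q^{+-}}$ and $\Phi(t_1+t_2+t_3)\leq9\sum_j\Phi(t_j)$. Hence \eqref{eq:diag} and \eqref{eq:off} give $\int\Phi(\rho_Q)\leq C\cE(Q)$. This is \eqref{eq:main}, and it implies that $\rho_Q\in L^2+L^{1+2/d}$.\qed

\subsection{Proof of Theorem~\ref{thm:V}}

The upper bound comes from $Q=0$. For the lower bound we use $\cE(Q)\geq c\int\Phi(\rho_Q)$ and minimize $c\Phi(t)+Vt$ pointwise over $t\geq-\|\rho_0\|_\infty$. For $t\leq1$ we have $\Phi(t)\geq c't^2$, and the expression is at least $-LV^2$. For $t\geq1$ it is at least $ct^{1+2/d}-V_-t\geq-LV_-^{1+d/2}$.\qed

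\subsection{Proof of Lemma~\ref{lem:lindhard}}\label{sec:lindhard}

Fix $i,j\leq n_0$ and $(k_0,q_0)\in B\times B$, and put $k_1=k_0+q_0$. By compactness it suffices to find a neighborhood $U$ of $k_0$ such that
$$J(q):=\int_U\frac{\1\big(\eps_i(k)<0<\eps_j(k+q)\big)}{|\eps_i(k)|+|\eps_j(k+q)|}\,dk$$
is bounded for $q$ near $q_0$. This is clear if $\eps_i(k_0)\neq0$ or $\eps_j(k_1)\neq0$. It is also clear if $k_0$ or $k_1$ is of type (F3). We may thus assume that $i\in I(k_0)$, that $j\in I(k_1)$, and that $k_0$ is of type (F1) or (F2). We use the coordinates of Lemma~\ref{lem:slices}.

\subsubsection*{Case 1. $q_0=0$ in $B$}
Let $g_{t,q}(k)=(1-t)\eps_i(k)+t\eps_j(k+q)$. For $\alpha<0<\beta$ we have
$$\frac1{\beta-\alpha}=\lim_{E\to0}\frac1{2E}\int_0^1\1\big(|(1-t)\alpha+t\beta|\leq E\big)\,dt .$$
By Fatou's lemma it is therefore enough to show that
\begin{equation}\label{eq:interpolated}
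\big|\{k\in U:\ |g_{t,q}(k)|\leq E\}\big|\leq CE
\end{equation}
uniformly for $t\in[0,1]$ and small $q$. In case (F1), $g_{t,q}$ satisfies \eqref{eq:monotone}, and \eqref{eq:interpolated} follows.

In case (F2) we have $i=j$, and $g_{t,q}$ is a smooth family with $g_{t,0}=\eps_i$. By the Morse lemma with parameters, $g_{t,q}={\rm const}+|\xi_+|^2-|\xi_-|^2$ in coordinates $(\xi_+,\xi_-)$ that are bi-Lipschitz uniformly in $(t,q)$. Since $d\geq3$, one of $\xi_\pm$ has $m\geq2$ components. In a fixed ball of $\R^m$, the set $\{||\xi|^2-\alpha|\leq E\}$ has volume at most $CE$, uniformly in $\alpha\in\R$. Integrating over the remaining variables gives \eqref{eq:interpolated}.

\subsubsection*{Case 2. $q_0\neq0$ in $B$}
Let $D_0(k)$ and $D_1(k)$ be the determinants \eqref{eq:D} at $\lambda=\mu$ associated with $k_0$ and $k_1$. By Lemma~\ref{lem:slices} and the Weierstrass preparation theorem,
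$$D_0(k_0+k'+sv)=u(k',s)\prod_{l=1}^{\ell}\big(s-s_l(k')\big)$$
for small complex $(k',s)$, where $u$ does not vanish and $s_l(k')\to0$ as $k'\to0$. The resultant
$$R(k',q):=\prod_{l=1}^\ell D_1\big(k_0+k'+s_l(k')v+q\big)$$
is symmetric in the roots, and hence holomorphic near $(0,q_0)$.

If $R(\cdot,q_0)$ vanished identically, then $F_\mu\cap(F_\mu-q_0)$ would project onto an open set of $k'\in\C^{d-1}$, and $\mu$ would be nested. So there is a real direction in the variable $k'$ along which $R(\cdot,q_0)$ is not identically zero. We apply the preparation theorem in this direction, with $q$ and the other components of $k'$ as parameters. A monic polynomial of degree $m\geq1$ has modulus at most $\kappa$ on a subset of $\R$ of measure at most $2m\kappa^{1/m}$. After shrinking $r'$, we conclude that there is a $\delta>0$ with
\begin{equation}\label{eq:sublevel}
\big|\{k'\text{ real}:\ |k'|<r',\ |R(k',q)|\leq\kappa\}\big|\leq C\kappa^\delta
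\end{equation}
for all $\kappa>0$ and all $q$ near $q_0$.

Now suppose that $k=k_0+k'+sv\in U$ satisfies $|\eps_i(k)|+|\eps_j(k+q)|\leq E\leq1$. By \eqref{eq:h}, both $|D_0(k)|$ and $|D_1(k+q)|$ are at most $CE$. The first bound gives $|s-s_l(k')|\leq CE^{1/\ell}$ for some $l$. Since $D_1$ is bounded and Lipschitz, the second then gives $|R(k',q)|\leq CE^{1/\ell}$. By \eqref{eq:slice}, \eqref{eq:sublevel} and H\"older's inequality, the set of such $k$ has measure at most
$$CE\int_{\{|R(k',q)|\leq CE^{1/\ell}\}}w(k')\,dk'\leq CE^{1+\delta/(3\ell)} .$$
Summing over $E=2^{-n}$, we find $J(q)\leq C+C\sum_{n\geq0}2^{-n\delta/(3\ell)}<\infty$.\qed

\section{The Fermi variety: Proof of Theorem~\ref{thm:nesting} for $d=2,3$}\label{sec:nesting}

We call a hypersurface of $\T$ \emph{algebraic} if it is the zero set of a finite sum
\begin{equation}\label{eq:p}
p(k)=\sum_{m\in\cL}c_me^{ik\cdot m},
\end{equation}
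that is, of a Laurent polynomial in the multipliers. Hypersurfaces are non-empty by convention, so $p$ has at least two non-zero terms. For $d=2,3$, the theorem follows at once from the next two lemmas.

\begin{lemma}[Nested components are algebraic]\label{lem:algebraic}
Let $d\geq2$. If $\mu$ is nested, then $F_\mu$ contains an algebraic hypersurface.
\end{lemma}

\begin{lemma}[There are no algebraic components]\label{lem:transcendental}
Let $d\in\{2,3\}$ and $\mu\in\R$. Then $F_\mu$ contains no algebraic hypersurface.
\end{lemma}

\subsection{Resolvent estimates}

In the rest of the paper we write $k=x+iy$ with $x,y\in\R^d$. The operator $H_0(k)=(-i\nabla+k)^2$ is diagonal in the basis of plane waves, with eigenvalues
$$\sigma_b(k)=|x+b|^2-|y|^2+2i(x+b)\cdot y,\qquad b\in\cL^* .$$
If $H_0(k)-\mu$ is invertible and $\|W(H_0(k)-\mu)^{-1}\|<1$, then $k\notin F_\mu$. For bounded $W$ this is the case when $\inf_b|\sigma_b(k)-\mu|>\|W\|_\infty$. For $d\leq3$ we use instead
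\begin{equation}\label{eq:HS}
\|W(H_0(k)-\mu)^{-1}\|_{\gS_2}^2=\frac{\|W\|^2_{L^2(Y)}}{|Y|}\,S(k),\qquad S(k):=\sum_{b\in\cL^*}\frac1{|\sigma_b(k)-\mu|^2}.
\end{equation}
The first estimate is a version of that of Thomas \cite{Thomas}.

\begin{lemma}[Lattice directions]\label{lem:thomas}
Let $d\geq2$, $\mu\in\R$, $a\in\cL\setminus\{0\}$ and $\delta>0$. There is a $t_0>0$ such that
$$x+ita\notin F_\mu\qquad\text{if }|t|\geq t_0\text{ and }\dist(x\cdot a,2\pi\Z)\geq\delta .$$
If $W$ is bounded, this holds for all $\mu\in\C$, with $t_0=(\|W\|_\infty+|\im\mu|+1)/(2\delta)$.
\end{lemma}

\begin{proof}
We have $|\im\sigma_b|=2|t|\,|(x+b)\cdot a|\geq2|t|\delta$, which settles the bounded case. Let $d\leq3$, and put $\tau=|ta|$ and $\xi=x+b$. We show that $S\to0$ as $\tau\to\infty$, uniformly in $x$. For $|\xi|\geq2\tau$ and large $\tau$ we have $|\sigma_b-\mu|\geq|\xi|^2/2$, so these terms contribute $O(1/\tau)$.

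We group the other terms by the value $\xi\cdot a=\theta+2\pi n$. Here $\theta$ is fixed with $\delta\leq|\theta|\leq\pi$, and $n$ is an integer with $|n|\leq C\tau$. In the $n$th group, $|\im\sigma_b|\geq ch_n$ with $h_n=\tau(1+|n|)$. The points $\xi$ of a group lie in a translate of the lattice $\cL^*\cap a^\perp$, which has rank $d-1$. For $E\geq\tau$, at most $CE$ of them satisfy $|\re\sigma_b-\mu|\leq E$. Indeed, for $d=2$ the whole group has $O(\tau)$ points. For $d=3$ the points in question lie in a planar annulus or disc of area at most $2\pi E$ and outer radius at most $2\tau$. The $n$th group thus contributes at most
$$C\sum_{l\geq0}\frac{2^lh_n}{(2^lh_n)^2}\leq\frac C{h_n}.$$
Summing over $n$ gives $S\leq C\tau^{-1}\log\tau$, and we conclude by \eqref{eq:HS}.
\end{proof}

The second estimate applies to an arbitrary real direction and an arbitrary complex base point. In return, it holds only at well-chosen points.

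\begin{lemma}[Arbitrary directions]\label{lem:average}
Let $d\in\{2,3\}$, $\mu\in\R$, $k_0\in\C^d$, $\kappa>0$, and let $\eta\in\R^d$ be a unit vector. For every large $T$ there is a $\zeta$ in the rectangle $G_T=\{0\leq\re\zeta\leq1,\ T\leq\im\zeta\leq2T\}$ such that the closed ball of radius $e^{-\kappa T}$ around $k_0+\zeta\eta$ does not meet $F_\mu$.
\end{lemma}

\begin{proof}
Write $\zeta=s+i\tau$ and $\omega_b(\zeta)=\sigma_b(k_0+\zeta\eta)-\mu$. We claim that
\begin{equation}\label{eq:average}
\int_{G_T}\sum_b\min\big(1,|\omega_b|^{-2}\big)\,ds\,d\tau\leq CT^{d-3}\log T .
\end{equation}
For $|b|\geq4T$ we have $|\omega_b|\geq|b|^2/2$, and these terms contribute $O(T^{d-3})$. For $|b|\leq4T$ we have
$$\im\omega_b=2\tau\,b\cdot\eta+O(T),\qquad\partial_\tau\re\omega_b\leq-T .$$
Hence there is a constant $n_1\geq1$ such that $|\im\omega_b|\geq T|b\cdot\eta|$ whenever $|b\cdot\eta|\geq n_1$. For these $b$ we take $\re\omega_b$ as the integration variable in place of $\tau$, and find
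$$\int_{G_T}|\omega_b|^{-2}\,ds\,d\tau\leq\frac{\pi}{T^2|b\cdot\eta|}.$$

If $|b\cdot\eta|<n_1$, we write $\omega_b=(\zeta+\beta_b)^2+\alpha_b$, where $\beta_b=\eta\cdot(k_0+b)$ and $\alpha_b$ does not depend on $\zeta$. On $G_T$ we have $\im(\zeta+\beta_b)\geq T/2$. So $\zeta\mapsto\omega_b$ is injective there, with Jacobian at least $T^2$. Its image lies in a disc $\{|\omega|\leq CT^2\}$, and therefore
$$\int_{G_T}\min\big(1,|\omega_b|^{-2}\big)\,ds\,d\tau\leq CT^{-2}\log T .$$
Each slab $\{n\leq|b\cdot\eta|<n+1\}$ contains $O(T^{d-1})$ lattice points with $|b|\leq4T$. Summing over the slabs gives \eqref{eq:average}.

Since $G_T$ has area $T$ and $d\leq3$, there is a $\zeta\in G_T$ at which the sum in \eqref{eq:average} is at most $CT^{-1}\log T<1$. Then $|\omega_b|>1$ for all $b$, and the sum equals $S(k)$ with $k=k_0+\zeta\eta$. If $|\tilde k-k|\leq e^{-\kappa T}$, then
$$|\sigma_b(\tilde k)-\sigma_b(k)|\leq C(T+|b|)e^{-\kappa T}\leq|\omega_b|/2$$
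for all $b$. Thus $S(\tilde k)\leq4S(k)\leq CT^{-1}\log T$, and $\tilde k\notin F_\mu$ by \eqref{eq:HS}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:algebraic}}

Let $Z$ be an irreducible hypersurface contained in $F_\mu\cap(F_\mu-q)$, where $q\in\R^d\setminus\cL^*$.

\subsubsection*{Step 1. Tori that miss $Z$}
There is an $a_1\in\cL$ with $q\cdot a_1\notin2\pi\Z$. We complete it to linearly independent vectors $a_1,\dots,a_d\in\cL$. Replacing $a_j$ by $a_j+a_1$ where necessary, we arrange that $q\cdot a_j\notin2\pi\Z$ for all $j$. Let $2\delta=\min_j\dist(q\cdot a_j,2\pi\Z)$. For every $x\in\R^d$ and every $j$, one of the numbers $x\cdot a_j$ and $(x+q)\cdot a_j$ has distance at least $\delta$ from $2\pi\Z$. By Lemma~\ref{lem:thomas} there is a $t_0$ such that
\begin{equation}\label{eq:tori}
Z\cap\{\im k=ta_j\}=\emptyset\qquad\text{for }|t|\geq t_0,\quad j=1,\dots,d .
\end{equation}

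\subsubsection*{Step 2. The Ronkin function is Lipschitz}
On a Stein manifold, a hypersurface is the divisor of a holomorphic function if its line bundle has vanishing Chern class \cite[Sec.~7.4]{Hormander}. The line bundle of $Z$ is trivial on each of the tori in \eqref{eq:tori}, and these are deformation retracts of $\T$. Hence $Z$ is the divisor of a holomorphic function $f$ on $\T$. Let
$$N(y)=\int_B\log|f(x+iy)|\,dx .$$
The function $k\mapsto N(\im k)$ is an average of translates of $\log|f|$. It is therefore plurisubharmonic, and it is pluriharmonic where $\im k$ lies outside the closed set $\im Z$. This means that $N$ is convex on $\R^d$, and affine on each connected component of $\R^d\setminus\im Z$.

By \eqref{eq:tori}, it follows that $N(\pm ta_j)\leq C(1+t)$ for $t\geq t_0$. Every $y\in\R^d$ is a convex combination of the points $\pm ta_j$ with $t=t_0+C|y|$. Hence $N(y)\leq C(1+|y|)$ on all of $\R^d$. A finite convex function with such an upper bound is globally Lipschitz.

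\subsubsection*{Step 3. $Z$ has finite volume}
We use the multipliers $z=(z_1,z')$ as coordinates. Let $n_1(z')$ be the number of zeros of $f(\cdot,z')$ in $\C\setminus\{0\}$. Fix $|z_2|,\dots,|z_d|$. For almost every $z'$ with these moduli, $f(\cdot,z')$ is not identically zero. By Jensen's formula, the function
$$\varphi(r)=\frac1{2\pi}\int_0^{2\pi}\log|f(e^{r+i\theta},z')|\,d\theta$$
is then convex and piecewise linear. Its slope jumps at $r$ by the number of zeros on the circle $|z_1|=e^r$. So the number of zeros with $e^{-r}\leq|z_1|\leq e^r$ is at most
$$\big(\varphi(r+1)-\varphi(r)\big)-\big(\varphi(-r)-\varphi(-r-1)\big).$$
The average of $\varphi$ over the arguments of $z'$ is $N$, written in linear coordinates. Letting $r\to\infty$ and using Step~2, we see that the average of $n_1$ over these arguments is at most a constant $C$, which does not depend on the moduli. The same holds for the analogous functions $n_2,\dots,n_d$.

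We embed $\T$ in $(\mathbb P^1)^d$, with the product of the spherical metrics and K\"ahler form $\omega$. The spherical area is finite and invariant under rotations of the coordinate. Therefore
$${\rm vol}(Z)=\int_Z\frac{\omega^{d-1}}{(d-1)!}=\sum_{j=1}^d\int_{(\mathbb P^1)^{d-1}}n_j\,d{\rm vol}<\infty .$$
Bishop's extension theorem \cite{Bishop,Chirka} states that a pure-dimensional analytic subset of the complement of an analytic set has an analytic closure if its volume is finite. Thus the closure of $Z$ is an analytic hypersurface of $(\mathbb P^1)^d$. By Chow's theorem it is algebraic, and so $Z$ is the zero set of a Laurent polynomial.\qed

\subsection{Proof of Lemma~\ref{lem:transcendental}}

Suppose that $\{p=0\}\subset F_\mu$, where $p$ is as in \eqref{eq:p} and has at least two terms. Since $d\geq2$, there is a unit vector $\eta\in\R^d$ such that the minimum $\alpha$ of $\eta\cdot m$ over $\{m:c_m\neq0\}$ is attained at least twice. Indeed, we can take a vector that exposes an edge of the convex hull of this set, or a vector orthogonal to the hull if it is a segment. Let $p_0$ be the sum of the terms of $p$ with $\eta\cdot m=\alpha$. Then, for some $c>0$,
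\begin{equation}\label{eq:tentacle}
e^{-i\alpha\zeta}p(k+\zeta\eta)=p_0(k)+O\big(e^{-c\im\zeta}\big)\qquad\text{for }\im\zeta\geq0,
\end{equation}
uniformly for $k$ in compact subsets of $\C^d$.

Since $p_0$ is not a monomial, it has a zero $k_0\in\C^d$. Choose a unit vector $v\in\C^d$ such that $w\mapsto p_0(k_0+wv)$ vanishes to some finite order $\ell$ at $w=0$, and let $\kappa=c/(2\ell)$. On the circle $|w|=e^{-\kappa T}$ we have $|p_0(k_0+wv)|\geq c'e^{-cT/2}$. By \eqref{eq:tentacle} and Rouch\'e's theorem, for large $T$ and \emph{every} $\zeta\in G_T$, the function $p$ has a zero within distance $e^{-\kappa T}$ of $k_0+\zeta\eta$. This zero lies in $F_\mu$, which contradicts Lemma~\ref{lem:average}.\qed

\section{Extension to higher dimensions}\label{sec:high}

For $d\geq4$ the bound \eqref{eq:average} is no longer available. We vary the energy in the complex plane instead. In view of Lemma~\ref{lem:algebraic}, the following lemma completes the proof of Theorem~\ref{thm:nesting}, and hence of Theorems~\ref{thm:rho} and~\ref{thm:V}.

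\begin{lemma}[Algebraic components are exceptional]
Let $d\geq2$ and let $W$ be bounded. The set of $\mu\in\C$ for which $F_\mu$ contains an algebraic hypersurface is at most countable.
\end{lemma}

\begin{proof}
There are countably many polytopes with vertices in $\cL$. It therefore suffices to consider those $p$ for which the convex hull of $\{m:c_m\neq0\}$ is a given polytope $\Delta$, not reduced to a point. Fix a vertex $m_0$ of $\Delta$. Let $\mathcal U$ be the complex manifold of sums \eqref{eq:p} over $m\in\Delta\cap\cL$ such that $c_{m_0}=1$ and $c_m\neq0$ at all vertices. Put
$$\mathcal X=\big\{(\mu,p)\in\C\times\mathcal U:\ \{p=0\}\subset F_\mu\big\}.$$
We show that the projection of $\mathcal X$ to $\C$ is discrete.

\smallskip
\noindent\emph{Step 1. $\mathcal X$ is a closed analytic set.}
Choose $\beta\in\cL^*$ such that $m\mapsto\beta\cdot m$ is injective on $\Delta\cap\cL$. For fixed $k\in\C^d$, the function $p(k+\zeta\beta)$ is a Laurent polynomial in $w=e^{2\pi i\zeta}$. Its two extreme terms come from vertices of $\Delta$. Hence the number of its zeros in $\C\setminus\{0\}$ does not depend on $p\in\mathcal U$, and the zeros move continuously with $p$. Let $\mathcal X_k$ be the set of $(\mu,p)$ for which all these zeros lie in $F_\mu$.

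Fix $(\mu_1,p_1)\in\C\times\mathcal U$ and a zero of multiplicity $\ell$ of $p_1$ on this curve. For $p$ near $p_1$ it splits into zeros $w_1,\dots,w_\ell$. Near this zero, $F_\mu$ is given on the curve by a holomorphic equation $D(w,\mu)=0$. Here $D$ comes from \eqref{eq:D}, and $D=1$ if the zero is not in $F_{\mu_1}$. All the $w_l$ lie in $F_\mu$ if and only if the power sums $\sum_lD(w_l,\mu)^n$ vanish for $n=1,\dots,\ell$. These sums are holomorphic in $(\mu,p)$, by the residue theorem. Thus $\mathcal X_k$ is closed and analytic, and so is $\mathcal X=\bigcap_k\mathcal X_k$.

\smallskip
\noindent\emph{Step 2. A bound on the coefficients.}
Let $(\mu,p)\in\mathcal X$ with $|\im\mu|\leq R$, and let $m_*$ be any vertex of $\Delta$. Choose $a\in\cL$ such that the numbers $a\cdot m$, $m\in\Delta\cap\cL$, are distinct and are smallest at $m_*$. We can also require that $a$ is not parallel to any difference of two distinct points of $\Delta\cap\cL$. Let $t_0$ be given by Lemma~\ref{lem:thomas} for this $a$, for $\delta=\pi$, and for all $|\im\mu|\leq R$.

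On the torus $\{\im k=ta\}$, the term of $p$ with index $m$ has modulus $|c_m|e^{-ta\cdot m}$. We say that $m$ \emph{dominates} at $t$ if this exceeds the sum of the moduli of all other terms. For large $t$, $m_*$ dominates. Two non-zero terms have moduli within a factor $\#(\Delta\cap\cL)$ of each other only for $t$ in an interval whose length does not depend on $p$. Hence some $m_1$ dominates at some $t_1\in[t_0,t_0+C]$, where $C$ depends only on $\Delta$ and $a$.

Fix $x_0\in\R^d$ with $x_0\cdot a=\pi$, and let $b\in\cL^*\cap a^\perp$. By Lemma~\ref{lem:thomas}, the loop $s\mapsto x_0+sb+ita$, $0\leq s\leq1$, does not meet $F_\mu$ for any $t\geq t_0$. The winding number of $p$ along this loop is therefore independent of $t\geq t_0$. It equals $m\cdot b/2\pi$ when $m$ dominates at $t$. So $(m_1-m_*)\cdot b=0$ for all such $b$, which means that $m_1-m_*$ is a multiple of $a$. By the choice of $a$, we have $m_1=m_*$. Consequently
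$$|c_m|\leq e^{t_1a\cdot(m-m_*)}|c_{m_*}|\leq C|c_{m_*}|\qquad\text{for all }m .$$
This holds for every vertex $m_*$, and $c_{m_0}=1$. Hence $p$ lies in a compact set $\mathcal K_R\subset\mathcal U$ that depends only on $\Delta$, $\|W\|_\infty$ and $R$.

\smallskip
\noindent\emph{Step 3. Conclusion.}
By Step~2 the projection $\mathcal X\to\C$ is proper. Remmert's theorem \cite{Chirka} states that the image of an analytic set under a proper holomorphic map is analytic. The image of $\mathcal X$ is therefore either discrete or all of $\C$.

Every $p\in\mathcal K_0$ has a zero $k$ on the curve $\zeta\mapsto\zeta\beta$. By compactness, this zero satisfies $|\im k|\leq M$ with $M$ independent of $p$. If $\mu$ is real and $\mu<-M^2-\|W\|_\infty$, then $\re(\sigma_b(k)-\mu)\geq-M^2-\mu>\|W\|_\infty$ for all $b$, so that $k\notin F_\mu$. Such a $\mu$ is not in the image of $\mathcal X$, which is thus discrete.
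\end{proof}

We do not know whether the exceptional set in this lemma can be non-empty for a bounded potential in dimension $d\geq4$. Nor do we decide whether \eqref{eq:main} holds at the non-admissible thresholds that satisfy \eqref{eq:necessary}.

\begin{thebibliography}{99}

\bibitem{BKT} {\sc D.~B\"attig, H.~Kn\"orrer, and E.~Trubowitz}, {\em A directional compactification of the complex Fermi surface}, Compositio Math., 79 (1991), pp.~205--229.

\bibitem{Bishop} {\sc E.~Bishop}, {\em Conditions for the analyticity of certain sets}, Michigan Math. J., 11 (1964), pp.~289--304.

\bibitem{CDL} {\sc \'E.~Canc\`es, A.~Deleurence, and M.~Lewin}, {\em A new approach to the modelling of local defects in crystals: the reduced Hartree-Fock case}, Commun. Math. Phys., 281 (2008), pp.~129--177.

\bibitem{Chirka} {\sc E.~M. Chirka}, {\em Complex Analytic Sets}, Kluwer, 1989.

\bibitem{FW} {\sc C.~L. Fefferman and M.~I. Weinstein}, {\em Honeycomb lattice potentials and Dirac points}, J. Amer. Math. Soc., 25 (2012), pp.~1169--1220.

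\bibitem{FKT} {\sc J.~Feldman, H.~Kn\"orrer, and E.~Trubowitz}, {\em Riemann Surfaces of Infinite Genus}, CRM Monograph Series 20, Amer. Math. Soc., 2003.

\bibitem{FS} {\sc J.~Feldman and M.~Salmhofer}, {\em Singular Fermi surfaces I. General power counting and higher dimensional cases}, arXiv:0706.1786.

\bibitem{FGL} {\sc R.~L. Frank, D.~Gontier, and M.~Lewin}, {\em The periodic Lieb-Thirring inequality}, arXiv:2010.02981.

\bibitem{FI} {\sc R.~L. Frank and P.~Ivanisvili}, {\em The sharp Lieb-Thirring inequality in two dimensions at small exponents}, arXiv:2612.36743.

\bibitem{FLLS} {\sc R.~L. Frank, M.~Lewin, E.~H. Lieb, and R.~Seiringer}, {\em A positive density analogue of the Lieb-Thirring inequality}, Duke Math. J., 162 (2013), pp.~435--495.

\bibitem{GN} {\sc C.~G\'erard and F.~Nier}, {\em The Mourre theory for analytically fibered operators}, J. Funct. Anal., 152 (1998), pp.~202--219.

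\bibitem{Hardt} {\sc R.~M. Hardt}, {\em Stratification of real analytic mappings and images}, Invent. Math., 28 (1975), pp.~193--208.

\bibitem{Hormander} {\sc L.~H\"ormander}, {\em An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Kato} {\sc T.~Kato}, {\em Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Kuchment} {\sc P.~Kuchment}, {\em An overview of periodic elliptic operators}, Bull. Amer. Math. Soc., 53 (2016), pp.~343--414.

\bibitem{Levitt} {\sc A.~Levitt}, {\em Screening in the finite-temperature reduced Hartree-Fock model}, arXiv:1810.03342.

\bibitem{LT} {\sc E.~H. Lieb and W.~E. Thirring}, {\em Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in Studies in Mathematical Physics, Princeton University Press, 1976, pp.~269--303.

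\bibitem{Liu22} {\sc W.~Liu}, {\em Irreducibility of the Fermi variety for discrete periodic Schr\"odinger operators and embedded eigenvalues}, Geom. Funct. Anal., 32 (2022), pp.~1--30.

\bibitem{Liu26} {\sc W.~Liu}, {\em Irreducibility of the Bloch variety for periodic Schr\"odinger operators in arbitrary dimension}, arXiv:2609.16763.

\bibitem{PR} {\sc M.~Passare and H.~Rullg{\aa}rd}, {\em Amoebas, Monge-Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J., 121 (2004), pp.~481--507.

\bibitem{Peierls} {\sc R.~E. Peierls}, {\em Quantum Theory of Solids}, Clarendon Press, 1955.

\bibitem{RS} {\sc L.~Read and M.~R. Schulz}, {\em The sharp one-dimensional Lieb-Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478.

\bibitem{Rumin} {\sc M.~Rumin}, {\em Balanced distribution-energy inequalities and related entropy bounds}, Duke Math. J., 160 (2011), pp.~567--597.

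\bibitem{Lifting} {\em Sharp Lieb-Thirring inequalities via compensated dimensional lifting}, preprint, arXiv:2612.37724.

\bibitem{Simon} {\sc B.~Simon}, {\em Schr\"odinger semigroups}, Bull. Amer. Math. Soc., 7 (1982), pp.~447--526.

\bibitem{Thomas} {\sc L.~E. Thomas}, {\em Time dependent approach to scattering from impurities in a crystal}, Commun. Math. Phys., 33 (1973), pp.~335--343.

\end{thebibliography}

\end{document}
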